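# Eigenfunctions and the Stationary Distribution for the Kimura Diffusion Operator with Rank Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kimura diffusion on the $n$-simplex when the alleles are ranked, and each has the same selective advantage over all those below it. With three or more alleles this process is not reversible, so Wright's formula does not apply, and its moment equations do not close. We show that it is nevertheless exactly solvable, for any number of alleles, any parent-independent mutation rates and any strength of selection. We give a formula for the stationary density, and express every stationary sampling probability, in finitely many steps, through $n$ ratios of Kummer functions. The eigenvalue problem, with regular or Dirichlet boundary conditions, reduces to a three-term difference equation in one variable. Without mutation, the regular problem splits explicitly into Dirichlet problems on the faces of the simplex.

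## 1. Introduction

The frequencies of $N=n+1$ alleles form a point of the simplex $\Sigma_n=\{x\in\mathbb R^N:x_i\ge0,\ \sum x_i=1\}$. Put $D_{ij}=\partial_{x_i}-\partial_{x_j}$. Genetic drift, together with parent-independent mutation at rates $b_i\geq 0$, is generated by the Kimura operator with constant weights,
$$L^{\rm Kim}_{\mathbf b}=\sum_{i<j}\big[x_ix_jD_{ij}^2+(b_ix_j-b_jx_i)D_{ij}\big].$$
Its eigenfunctions are polynomials [12]. Epstein and Wilkening [7] organized them along the faces of the simplex when $\mathbf b=0$, and used them to solve the regular and Dirichlet problems. They proposed to treat selection by perturbation.

Here we treat one form of selection exactly. The alleles are ranked from $1$ down to $N$, and in every encounter the better one has the same advantage $s\in\mathbb R$. The generator is
$$L=L^{\rm Kim}_{\mathbf b}+sR,\qquad R=\sum_{i<j}x_ix_jD_{ij}.\tag{1.1}$$
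This is called rank, or tournament, selection; see [1, 11]. For $n=1$ it is ordinary genic selection. For $n\ge2$ the field $R$ is not a gradient in the intrinsic metric, and the process is not reversible when $s\ne0$.

For two alleles, Kimura [16] expressed the eigenfunctions with selection through spheroidal functions. For more alleles and gradient selection, the stationary law is given by Wright's formula [22]. Transition functions are then obtained from dual processes [2, 17] or from numerically truncated infinite matrices [20]. A duality for tournament selection is given in [1]. We know of no earlier explicit description of the stationary law, or of the spectrum, of (1.1) for $n\geq2$.

To describe the results, put
$$y_k=x_1+\dots+x_k,\qquad B_k=b_1+\dots+b_k,\qquad B=B_N,\qquad y_0=B_0=0.$$
When the weights are positive, let $M(z)={}_1F_1(z;B;s)$. We prove (Theorem 5.1) that the stationary law is
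$$\pi=\frac{M(\hat z_1)\cdots M(\hat z_n)\,1}{M(B_1)\cdots M(B_n)}\ \mathrm{Dir}_{\mathbf b}.\tag{1.2}$$
Here $\mathrm{Dir}_{\mathbf b}$ is the Dirichlet distribution. The symmetric functions of $\hat z_1,\dots,\hat z_n$ are explicit commuting differential operators, independent of $s$, and they act on the constant function $1$. We also show that the moment hierarchy closes: every moment of $\pi$ is a polynomial, affine in each variable, in the $n$ means $\rho_k=\int y_k\,d\pi$ (Theorem 5.3). For example, for $j<k$,
$$\operatorname{Cov}_\pi(y_j,y_k)=\frac{(B_j+s\rho_j)(1-\rho_k)-(B-B_k)\rho_j}{s\,(1+B_j-B_k)}.\tag{1.3}$$
Theorem 4.5 determines all eigenvalues and eigenfunctions in terms of a scalar difference equation. Theorem 6.1 extends the hierarchy of [7] to $s\ne0$.

These results rest on the observation that $L$ is a conserved quantity of a non-compact Heisenberg spin chain with a unipotent twist. The algebraic tools are standard: the transfer matrix and its exchange relations [9], and Sklyanin's separation of variables [19, 5]. The condition (4.7) below is of the type found by Tarasov [21]. The $\mathfrak{sl}_2$ structure of the neutral operator is known [4, 14], and so is the integrability of the deterministic flow of $R$ [15]. A similar identification, for spin $1/2$ and a diagonal twist, was made for a model of superconductivity in [6].

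The closest work is that of Guica, Levkovich-Maslyuk and Zarembo [13]. They studied a homogeneous chain with a unipotent twist, and proposed that its spectrum is given by the regular solutions of Baxter's equation. With mutation our chain is inhomogeneous and reducible, and this is what makes (1.2) and (1.3) possible. The closure of the moments is analogous to the factorization of correlation functions in [3].

The method is specific to rank selection. The eigenvalues are characterized by a transcendental condition, as they already are for two alleles. Since $L$ is not self-adjoint, completeness means density of the span of the root functions, that is, of the eigenfunctions and their associated functions.

## 2. Some Facts about the Operator

### 2.1. Merging and rotating alleles

In the coordinates $y_1,\dots,y_n$,
$$L=\sum_{j,k}y_{\min(j,k)}(1-y_{\max(j,k)})\partial_{y_j}\partial_{y_k}+\sum_k\big[B_k-By_k+sy_k(1-y_k)\big]\partial_{y_k}.$$
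Hence merging alleles of consecutive ranks, and adding their weights, gives an operator of the same kind. In particular, for positive weights $y_k$ has Wright's stationary density, proportional to $y^{B_k-1}(1-y)^{B-B_k-1}e^{sy}$. Its mean is
$$\rho_k=\frac{B_k}{B}\,\frac{{}_1F_1(B_k+1;B+1;s)}{{}_1F_1(B_k;B;s)}.\tag{2.1}$$

If $\mathbf b=0$, then $L=\sum_{i<j}x_ix_jD_{ij}(D_{ij}+s)$. Conjugation by $e^{sy_k}$ replaces $D_{ij}$ by $D_{ij}-s$ for $i\le k<j$. Therefore
$$e^{sy_k}Le^{-sy_k}\ \text{ is the operator (1.1) for the ranking }\ k+1,\dots,N,1,\dots,k.\tag{2.2}$$

### 2.2. Boundary conditions

Fix a set $\mathcal D$ with $\{i:b_i=0\}\subset\mathcal D\subset\{i:b_i<1\}$. We impose the Dirichlet condition on the faces $\{x_i=0\}$, $i\in\mathcal D$, and regularity on the others. Put
$$w_{\mathbf b}=\prod_i x_i^{b_i-1},\qquad u=\prod_{i\in\mathcal D}x_i^{1-b_i}.$$
Let $b_i'=2-b_i$ for $i\in\mathcal D$, and $b_i'=b_i$ otherwise. All the $b_i'$ are positive.

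Following Shimakura [18], the backward operator acts on $u\,\mathcal C^\infty(\Sigma_n)$, and the forward operator acts on densities $w_{\mathbf b}u\varphi$ with $\varphi$ smooth. If $L^*$ is the formal adjoint for Lebesgue measure, the forward operator is represented by
$$H=(w_{\mathbf b}u)^{-1}L^*\,w_{\mathbf b}u .$$
It is the adjoint of $u^{-1}Lu$ in $L^2(w_{\mathbf b'}dx)$. When $u=1$, integration by parts gives
$$H=L^{\rm Kim}_{\mathbf b}-sR+s\sum_i(B-B_{i-1}-B_i)x_i.\tag{2.3}$$
In general, Shimakura's formula [7, §4] shows that both $H$ and $u^{-1}Lu$ have the form
$$G=L^{\rm Kim}_{\mathbf b'}+cR+\ell(x),\qquad c\in\mathbb R,\quad \ell\text{ affine}.\tag{2.4}$$

### 2.3. The Hilbert space setting

An *entire function* on $\Sigma_n$ is one that extends holomorphically to the complex hyperplane $\sum x_i=1$. A *distribution* is a continuous linear functional on $\mathcal C^\infty(\Sigma_n)$.

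**Lemma 2.1.** *The closure of $G$ in $L^2(w_{\mathbf b'}dx)$ has compact resolvent. Its root functions are entire, and their span is dense in $\mathcal C^\infty(\Sigma_n)$. A distribution annihilating $G\,\mathcal C^\infty$ has the form $\varphi\,w_{\mathbf b'}dx$, with $\varphi$ entire and in the nullspace of the adjoint.*

*Proof.* Let $\mathcal V_m$ be the polynomials of degree $m$ orthogonal to those of lower degree, and let $\varphi_m$ be the projection of $\varphi$ on $\mathcal V_m$. On $\mathcal V_m$ we have $L^{\rm Kim}_{\mathbf b'}=-m(m-1+\sum b_i')$. We use two standard consequences of the inequalities of Markov, Jackson and Bernstein. The norms $\|\varphi\|_{(r)}^2=\sum(m+1)^{2r}\|\varphi_m\|^2$ define the topology of $\mathcal C^\infty(\Sigma_n)$. Moreover, $\varphi$ is entire if $\|\varphi_m\|$ decays faster than every exponential.

The operator $J=cR+\ell$ and its adjoint raise degrees by at most one. Hence $J\mathcal V_m\subset\mathcal V_{m-1}\oplus\mathcal V_m\oplus\mathcal V_{m+1}$. Since $\|R\varphi\|^2\le C\langle-L^{\rm Kim}_{\mathbf b'}\varphi,\varphi\rangle$, its norm on $\mathcal V_m$ is $O(m+1)$. Thus $J$ is relatively compact. If $(G-\lambda)\varphi=\psi$, then for large $m$,
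$$\|\varphi_m\|\le \frac Cm\max_{|m'-m|\le1}\|\varphi_{m'}\|+\frac C{m^2}\|\psi_m\|.$$
Iterating, we see that if $\|\varphi_m\|$ grows at most polynomially and $\|\psi_m\|$ decays faster than every exponential, then so does $\|\varphi_m\|$. This shows that root functions are entire. Applied to the adjoint, it proves the last assertion.

Keldysh's theorem [10, Ch. V, §10] states that the root vectors of $A+J$ are complete if $A$ is self-adjoint with resolvent in a Schatten class and $J$ is $A$-compact. This gives density in $L^2$. For $\lambda$ in the resolvent set, $(G-\lambda)^{-r}$ maps $L^2$ isomorphically onto the space normed by $\|\cdot\|_{(2r)}$, and it preserves the span of the root functions. Density in $\mathcal C^\infty$ follows. ∎

**Lemma 2.2.** *If all $b_i>0$, the diffusion has a unique stationary law $\pi$. Every distribution annihilating $L\,\mathcal C^\infty$ is a multiple of $\pi$.*

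*Proof.* The diffusion is a Feller process on a compact space [8], so a stationary law $\pi$ exists. By Lemma 2.1 it has a density that is positive almost everywhere. If $f$ is real and $Lf=0$, then
$$0=\int L(f^2)\,d\pi=2\int\sum_{i<j}x_ix_j(D_{ij}f)^2\,d\pi,$$
so $f$ is constant. As $L$ has index zero, the nullspace of its adjoint is one-dimensional. Now apply Lemma 2.1. ∎

## 3. A 1-d Example

The case $n=1$, $\mathcal D=\emptyset$ suggests the general construction. With $y=x_1$, formula (2.3) reads
$$H=L^{\rm Kim}_{\mathbf b}+s(\hat z-b_1),\qquad \hat z=By-y(1-y)\partial_y.$$
Since $(\hat z+m)y^m=(B+m)y^{m+1}$, the rising factorials satisfy $(\hat z)_m1=(B)_m\,y^m$. Testing on $q(z)=(z)_m$ shows that the substitution $\varphi=q(\hat z)1$ turns $H\varphi=\lambda\varphi$ into
$$(z-b_1)\big[(z-B)q(z-1)+z\,q(z+1)\big]=\big[(z-b_1)(2z-B+s)-\lambda\big]q(z).$$
For $\lambda=0$ this is Kummer's contiguous relation
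$$(z-B)M(z-1)+zM(z+1)=(2z-B+s)M(z),\tag{3.1}$$
where $M(z)=\sum_m (z)_ms^m/((B)_m\,m!)$. The corresponding solution is $M(\hat z)1=e^{sy}$, which is Wright's formula.

For every $\eta\in(0,1)$ we have $|s|^m/(B)_m\le C_\eta\eta^m$, and so $|M(z)|\le C_\eta(1-\eta)^{-|z|}$. Thus $M$ has exponential type zero. This growth condition will select the eigenvalues in every dimension.

## 4. The Eigenfunctions

### 4.1. A commuting family

Given parameters $\alpha_i,\beta_i$, define matrices of operators
$$\Lambda_i(z)=\begin{pmatrix}z-\alpha_i-x_i\partial_{x_i}&x_i\\ -x_i\partial_{x_i}^2-(\alpha_i-\beta_i)\partial_{x_i}&z-\beta_i+x_i\partial_{x_i}\end{pmatrix}.\tag{4.1}$$
Let $T(z)$ be their product, in either increasing or decreasing order. A direct check shows that each $\Lambda_i$ satisfies the Yangian relations
$$(z-v)[T_{ab}(z),T_{cd}(v)]=T_{cb}(v)T_{ad}(z)-T_{cb}(z)T_{ad}(v).$$
These relations pass to products of matrices whose entries commute with each other. They imply that the $T_{12}(z)$ commute, and that the operators $\operatorname{tr}(T(z)K)$ commute for any constant matrix $K$ [9]. We take
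$$t(z)=T_{11}(z)+T_{22}(z)+sT_{12}(z),\qquad\text{that is,}\quad K=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
The relations also give
$$\begin{aligned}(z-v)T_{11}(z)T_{12}(v)&=(z-v-1)T_{12}(v)T_{11}(z)+T_{12}(z)T_{11}(v),\\ (z-v)T_{22}(z)T_{12}(v)&=(z-v+1)T_{12}(v)T_{22}(z)-T_{12}(z)T_{22}(v).\end{aligned}\tag{4.2}$$
Each $\Lambda_i$ is upper triangular when applied to $1$. Hence $T_{11}(z)1=a(z)$ and $T_{22}(z)1=d(z)$, where
$$a(z)=\prod_i(z-\alpha_i),\qquad d(z)=\prod_i(z-\beta_i).$$

Write operators with all derivatives on the right, and replace $\partial_{x_i}$ by $p_i$. The resulting symbol of $\Lambda_i$ is
$$g_i\begin{pmatrix}z-\alpha_i&x_i\\0&z-\beta_i\end{pmatrix}g_i^{-1},\qquad g_i=\begin{pmatrix}1&0\\p_i&1\end{pmatrix}.\tag{4.3}$$
So the symbols of $t(z)$ and $T_{12}(z)$ depend only on the differences $p_i-p_j$, and these operators restrict to the hyperplane $\sum x_i=1$. We define $\hat e_k$ by
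$$T_{12}(z)=\sum_{k=0}^n(-1)^k\hat e_k\,z^{n-k},\qquad\text{so that } \hat e_0=\sum_i x_i.$$

We need two choices of order and parameters.

* The *backward* family $\check t(z)$ comes from $\Lambda_1\cdots\Lambda_N$, with $(\alpha_i,\beta_i)=(B_i,B_{i-1})$.
* The *forward* family $t(z)$ comes from $\Lambda_N\cdots\Lambda_1$, with
$$(\alpha_i,\beta_i)=\begin{cases}(B_i,\;B_{i-1}),&i\notin\mathcal D,\\(B_{i-1}+1,\;B_i-1),&i\in\mathcal D.\end{cases}\tag{4.4}$$

Finally, put $P(z)=\prod_{k=1}^n(z-B_k)$ and $\tau_0(z)=(2z-B+s)P(z)$.

**Proposition 4.1.** *On the simplex,*
$$\check t(z)=\tau_0(z)-z^{n-1}L+O(z^{n-2}),\qquad t(z)=\tau_0(z)-z^{n-1}H+O(z^{n-2}).$$

*Proof.* First take $(\alpha_i,\beta_i)=(B_i,B_{i-1})$, so that $a=(z-B)P$ and $d=zP$. Expanding the product, in either order, gives
$$T_{11}+T_{22}=a+d-z^{n-1}L^{\rm Kim}_{\mathbf b}+O(z^{n-2}).$$
In increasing order,
$$\hat e_1=R+\sum_ix_i\Big(\sum_{j<i}\alpha_j+\sum_{j>i}\beta_j\Big)=R+\sum_{k=1}^nB_k .$$
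In decreasing order,
$$\hat e_1=-R+\sum_ix_i\Big(\sum_{j>i}\alpha_j+\sum_{j<i}\beta_j\Big)=-R+\sum_i(B-B_{i-1}-B_i)x_i+\sum_{k=1}^nB_k .$$
Comparison with (1.1) and (2.3) proves both formulas when $u=1$. Conjugating $\Lambda_i$ by $x_i^{1-b_i}$ replaces $(\alpha_i,\beta_i)$ by $(\beta_i+1,\alpha_i-1)$, and this gives the general case. ∎

### 4.2. Separation of variables

In the rest of this section $T=\Lambda_N\cdots\Lambda_1$, with the parameters (4.4).

Let $\mathcal H_m$ be the homogeneous polynomials of degree $m$ in $x_1,\dots,x_N$, normed by the sum of the absolute values of their coefficients. Let $\mathcal Y_m$ be the symmetric polynomials in $z_1,\dots,z_n$ of degree at most $m$ in each variable. The products $e_{k_1}\cdots e_{k_m}$ of elementary symmetric functions, with $e_0=1$ allowed, form a basis of $\mathcal Y_m$. Hence $\dim\mathcal Y_m=\dim\mathcal H_m$. Define
$$\Psi_m:\mathcal Y_m\to\mathcal H_m,\qquad \Psi_m(e_{k_1}\cdots e_{k_m})=\hat e_{k_1}\cdots\hat e_{k_m}1 .$$
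With $\chi_v=\prod_k(v-z_k)$, we have
$$T_{12}(v)\Psi_mF=\Psi_{m+1}(\chi_vF).\tag{4.5}$$
On the simplex $\hat e_0=1$, so the $\Psi_m$ fit together into a single map $\Psi$ on symmetric polynomials. We also write $\Psi F=F(\hat z_1,\dots,\hat z_n)1$.

Let $\mathsf S_k^{\pm}F$ denote $F$ with $z_k$ replaced by $z_k\pm1$.

**Lemma 4.2.** *For $F\in\mathcal Y_m$ there are polynomials $F^\pm(z)$, with coefficients in $\mathcal Y_m$, such that*
$$T_{11}(z)\Psi_mF=\Psi_mF^-(z),\qquad T_{22}(z)\Psi_mF=\Psi_mF^+(z),$$
*and, on substituting $z=z_k$,*
$$F^-(z_k)=a(z_k)\,\mathsf S_k^-F,\qquad F^+(z_k)=d(z_k)\,\mathsf S_k^+F.$$

*Proof.* For $m=0$ take $F^-=aF$ and $F^+=dF$. The functions $\chi_vF$ with $F\in\mathcal Y_m$ span $\mathcal Y_{m+1}$. By (4.2) and (4.5) we can take
$$(\chi_vF)^\pm(z)=\frac{(z-v\pm1)\chi_vF^\pm(z)\mp\chi_zF^\pm(v)}{z-v},$$
which is a polynomial in $z$. At $z=z_k$ the term with $\chi_z$ vanishes, and the coefficient of $F^\pm(z_k)$ is $\mathsf S_k^\pm\chi_v$. ∎

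We need two simple estimates. On $\mathcal H_m$, the diagonal entries of $\Lambda_i(z)$ have norm $O(1+m+|z|)$, the upper entry has norm $1$, and the lower entry has norm $O((1+m)^2)$. Each term of $T_{22}$ contains equally many upper and lower entries, and each term of $T_{12}$ contains one more upper entry than lower. Using Cauchy's estimate on $|z|=m+1$ for $T_{12}$, we get
$$\|T_{22}(z)\|_{\mathcal H_m}\le C(1+m+|z|)^N,\qquad \|\hat e_k\|_{\mathcal H_m}\le C(1+m)^k.\tag{4.6}$$
The parameters (4.4) satisfy $\alpha_j>B_{j-1}$ and $\beta_i\le B_{i-1}$. Hence
$$\alpha_j>\beta_i\qquad\text{for all } i\le j.\tag{4.7}$$

**Lemma 4.3.** *The map $\Psi_m$ is an isomorphism. For $F\in\mathcal Y_m$,*
$$|F(z_1,\dots,z_n)|\le C^{m+1}\,\|\Psi_mF\|\prod_k\Big(1+\frac{|z_k|}{m+1}\Big)^m .$$

*Proof.* By equality of dimensions it suffices to prove the estimate. We use induction on $N$, assuming only (4.7). The case $N=1$ is trivial.

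Let primes refer to $\Lambda_{N-1}\cdots\Lambda_1$. On $\{x_N=0\}$ the first row of $\Lambda_N(v)$ is $(v-\alpha_N,0)$, so there $T_{12}(v)=(v-\alpha_N)T'_{12}(v)$. It follows that
$$(\Psi_mF)|_{x_N=0}=\Psi_m'\big[F(\,\cdot\,,\alpha_N)\big].$$
Applying Lemma 4.2 $l$ times gives
$$\big(T_{22}(\alpha_N)\cdots T_{22}(\alpha_N+l-1)\Psi_mF\big)\big|_{x_N=0}=\prod_{r=0}^{l-1}d(\alpha_N+r)\cdot\Psi_m'\big[F(\,\cdot\,,\alpha_N+l)\big].$$
By (4.7), $d(\alpha_N+r)\ge c(r+1)^N$. So (4.6) shows that, for $0\le l\le m$,
$$\big\|\Psi_m'[F(\,\cdot\,,\alpha_N+l)]\big\|\le C^l\Big(\frac{(m+1)^l}{l!}\Big)^N\|\Psi_mF\|\le C_1^{m+1}\|\Psi_mF\|.$$
The inductive hypothesis now bounds $F$ when $z_n$ is one of the $m+1$ nodes $\alpha_N+l$. The absolute values of the Lagrange polynomials for these nodes have sum at most $2^m(|z_n|+|\alpha_N|+m)^m/m!$. Interpolation in $z_n$ completes the proof. ∎

Let $\mathcal E$ be the space of symmetric entire functions on $\mathbb C^n$ of exponential type zero. Its topology is given by the norms $\sup|F|e^{-\eta\sum|z_k|}$, $\eta>0$. Let $\mathcal O$ be the entire functions on $\Sigma_n$, with locally uniform convergence on the complex hyperplane.

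**Proposition 4.4.** *The map $\Psi$ extends to an isomorphism $\mathcal E\to\mathcal O$. For $F\in\mathcal E$,*
$$\big(\Psi^{-1}t(z)\Psi F\big)\big|_{z=z_k}=a(z_k)\,\mathsf S_k^-F+d(z_k)\,\mathsf S_k^+F.\tag{4.8}$$

*Proof.* Suppose that $|F|\le e^{\eta\sum|z_k|}$, and let $F_m$ be its homogeneous Taylor term of degree $m\ge1$. By Cauchy's estimates, $|F_m|\le(C\eta/m)^m$ on the polydisc of radius $2$. This polydisc contains every point at which all $|e_k|\le1$. So the same number bounds the coefficients of $F_m$ as a polynomial in $e_1,\dots,e_n$.

At most $(m+1)^n$ monomials $e_{k_1}\cdots e_{k_r}$ occur, each with $\sum k_j=m$. By (4.6) their images have norm at most $(Cm)^m$. Hence $\|\Psi_mF_m\|\le(C\eta)^m$. Since $\eta$ is arbitrary, $\Psi F=\sum\Psi_mF_m$ defines a continuous map $\mathcal E\to\mathcal O$.

Conversely, expand $\varphi\in\mathcal O$ into homogeneous polynomials in $x_1,\dots,x_n$. Their norms are $O(\epsilon^m)$ for every $\epsilon>0$. For $0<\eta\le1$ we have $(1+r/(m+1))^m\le\eta^{-m}e^{\eta r}$. Lemma 4.3 therefore shows that the preimages of these polynomials have a convergent sum in $\mathcal E$, depending continuously on $\varphi$.

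The two maps are inverse to each other on polynomials, which are dense in both spaces. Formula (4.8) holds for polynomials by Lemma 4.2 and (4.5), and extends by continuity. ∎

### 4.3. The spectrum

**Theorem 4.5.** *Let $s$, $\mathbf b$ and $\mathcal D$ be as in Section 2.2. For a polynomial $\tau(z)=\tau_0(z)-\lambda z^{n-1}+O(z^{n-2})$, consider Baxter's equation*
$$a(z)q(z-1)+d(z)q(z+1)=\tau(z)q(z).\tag{4.9}$$

1. *Up to a constant factor, (4.9) has at most one non-zero entire solution of exponential type zero.*
2. *The system $t(z)\varphi=\tau(z)\varphi$ has a non-zero smooth solution if and only if such a $q$ exists. The solution is then a multiple of*
$$\varphi=q(\hat z_1)\cdots q(\hat z_n)\,1,$$
*and $H\varphi=\lambda\varphi$.*
3. *Every eigenvalue of $H$ arises in this way. These eigenfunctions and their associated functions span a dense subspace of $\mathcal C^\infty(\Sigma_n)$.*

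*Proof.* We use Carlson's theorem: an entire function of exponential type zero that vanishes on $z_0+\mathbb N$ vanishes identically.

(1) For two such solutions put $W(z)=q_1(z)q_2(z+1)-q_2(z)q_1(z+1)$. Then $d(z)W(z)=a(z)W(z-1)$. We have $a(\alpha_N)=0$, and by (4.7) $d$ has no zero on $[\alpha_N,\infty)$. So $W$ vanishes at $\alpha_N,\alpha_N+1,\dots$, and hence everywhere. Choose $z_0$ so that $q_1$ has no zero on $z_0+\mathbb N$. For a suitable constant $c$, the function $q_2-cq_1$ vanishes on this set, and hence is zero.

(2) A smooth solution $\varphi$ is an eigenfunction of $H$, by Proposition 4.1, and is entire by Lemma 2.1. By (4.8), $F=\Psi^{-1}\varphi$ solves (4.9) in each variable. By (1), $F$ is a multiple of $\prod_k q(z_k)$.

Conversely, let $F=\prod_k q(z_k)$. Then $\Psi^{-1}(t(z)-\tau(z))\Psi F$ is a polynomial in $z$ of degree at most $n-1$. By (4.8) it vanishes at $z_1,\dots,z_n$, so it is zero.

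(3) An eigenspace of $H$ is finite-dimensional and invariant under the commuting operators $t(z)$. It therefore contains a joint eigenfunction. Density follows from Lemma 2.1. ∎

**Remark 4.6.** The associated functions have the same form. Let $\mathcal W$ be a joint root space, and let $\mathcal A$ be the local algebra generated on it by the $t(z)$. By part (2), $\mathcal W$ contains a single joint eigenline, so $\mathcal W^*\cong\mathcal A$ as a module. The map $\varphi\mapsto(\Psi^{-1}\varphi)(z_1,\dots,z_n)$ is thus an $\mathcal A$-valued function. It solves (4.9) in each variable, with $\tau(z)$ replaced by $t(z)|_{\mathcal W}$. The proof of part (1) works over $\mathcal A$, and shows that this function is a unit times $\prod\mathbf q(z_k)$, for an $\mathcal A$-valued solution $\mathbf q$. So $\mathcal W$ is spanned by the components of $\mathbf q(\hat z_1)\cdots\mathbf q(\hat z_n)1$.

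## 5. The Stationary Distribution

In this section all the weights are positive and $\mathcal D=\emptyset$.

### 5.1. The density

Now $a=(z-B)P$, $d=zP$ and $\tau_0=(2z-B+s)P$. With $\tau=\tau_0$, the factor $P$ cancels from (4.9). What remains is Kummer's relation (3.1), whatever the number of alleles.

**Theorem 5.1.** *The stationary law of (1.1) is*
$$\pi=\frac{M(\hat z_1)\cdots M(\hat z_n)\,1}{M(B_1)\cdots M(B_n)}\ \mathrm{Dir}_{\mathbf b}.$$
*The numerator is the entire function $\sum_m\Psi F_m$, where $F_m$ is the homogeneous Taylor term of degree $m$ of $\prod_k M(z_k)$. On $\Sigma_n$ this series converges faster than every geometric series.*

*Proof.* By Theorem 4.5 the numerator is a non-zero nullvector of $H$, and its series converges as stated by the proof of Proposition 4.4. By Lemma 2.2, it remains only to find the normalization. We show that
$$\int\Psi F\ d\mathrm{Dir}_{\mathbf b}=F(B_1,\dots,B_n),\qquad F\in\mathcal E.\tag{5.1}$$

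Integrate a polynomial over the orthant against $\prod x_i^{b_i-1}e^{-x_i}$. Integration by parts replaces $\Lambda_i$ by the matrix of multiplication operators
$$\begin{pmatrix}z-\beta_i-x_i&x_i\\b_i-x_i&z-\alpha_i+x_i\end{pmatrix}.$$
This matrix sends $\binom11$ to $(z-\beta_i)\binom11$, and $\binom01$ to $x_i\binom11+(z-\alpha_i)\binom01$. Hence $T_{12}(z)$ is replaced by
$$\sum_ix_i\prod_{j>i}(z-\beta_j)\prod_{j<i}(z-\alpha_j)=P(z)\sum_ix_i .$$
For homogeneous $\varphi$, integrating out the radial variable gives
$$\int T_{12}(z)\varphi\ d\mathrm{Dir}_{\mathbf b}=P(z)\int\varphi\ d\mathrm{Dir}_{\mathbf b}.$$
Together with (4.5), this proves (5.1) for polynomials. The general case follows by continuity. ∎

### 5.2. Sampling probabilities

The probability of a given sample is a multinomial coefficient times a moment of $\pi$. The equations $\int Lf\,d\pi=0$ do not determine the moments recursively. We obtain the missing relations from the backward family $\check t(z)$.

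Let $\xi_k=p_k-p_{k+1}$ be the symbol of $\partial_{y_k}$, and let $\varsigma=s+\sum_{k=1}^n\xi_k$. In (4.3) we factor
$$\begin{pmatrix}z-\alpha_i&x_i\\0&z-\beta_i\end{pmatrix}=\begin{pmatrix}1&-y_{i-1}\\0&z-\beta_i\end{pmatrix}\begin{pmatrix}z-\alpha_i&y_i\\0&1\end{pmatrix},\tag{5.2}$$
and group together the factors that involve the same $y_k$. Since $\alpha_k=\beta_{k+1}=B_k$, the symbol of $\check t(z)$ on the simplex is $\operatorname{tr}(\mathcal L_1\cdots\mathcal L_n\mathcal K)$, where
$$\mathcal L_k=\begin{pmatrix}z-B_k-y_k\xi_k&y_k^2\xi_k\\-\xi_k&z-B_k+y_k\xi_k\end{pmatrix},\qquad \mathcal K=\begin{pmatrix}z-B+\varsigma&z\\\varsigma&z\end{pmatrix}.\tag{5.3}$$
In particular, $\check t(z)1=\tau_0(z)$. Put $\mathcal M=\mathcal L_2\cdots\mathcal L_n$, and let $\mathcal S$ be the operator with symbol
$$y_1(\mathcal M\mathcal K)_{21}+(\mathcal M\mathcal K)_{22},\qquad\text{evaluated at } z=B_1.$$

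**Lemma 5.2.** *For smooth functions $f(y_1,\dots,y_n)$ and $g(y_2,\dots,y_n)$,*
$$\int\check t(z)f\,d\pi=\tau_0(z)\int f\,d\pi,\tag{5.4}$$
$$\int\mathcal Sg\,d\pi=(B_1+s\rho_1)\prod_{k=2}^n(B_1-B_k)\int g\,d\pi.\tag{5.5}$$

*Proof.* Since $\check t(z)$ commutes with $L$, the left side of (5.4) annihilates the range of $L$. By Lemma 2.2 it is a multiple of $\int f\,d\pi$, and $f=1$ gives the constant.

For (5.5), replace $\beta_2$ by $\beta_2+\epsilon$. This gives a commuting family $\check t_\epsilon(z)$, containing a deformation $L_\epsilon$ of $L$. Denote by a dot the derivative at $\epsilon=0$. By (5.2), only $\mathcal L_1$ changes, and
$$\dot{\mathcal L}_1=-\begin{pmatrix}0&y_1\\0&1\end{pmatrix}.$$
So the derivative of $\check t_\epsilon(B_1)$ is $-\mathcal S$. Differentiating $[\check t_\epsilon(B_1),L_\epsilon]=0$ gives
$$\mathcal SLg=L\mathcal Sg+\check t(B_1)\dot Lg-\dot L\,\check t(B_1)g .$$

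We integrate this against $\pi$. The first term on the right contributes zero, by stationarity. So does the second, by (5.4), because $\tau_0(B_1)=0$. The third vanishes identically, since at $z=B_1$ the matrix $\mathcal L_1$ is a multiple of $\xi_1$.

Thus the distribution $g\mapsto\int\mathcal Sg\,d\pi$ annihilates the range of the operator obtained by merging alleles $1$ and $2$. By Lemma 2.2 for that operator, it is a multiple of $\int g\,d\pi$. The constant is found from $\mathcal S1=(B_1+sy_1)\prod_{k\ge2}(B_1-B_k)$. ∎

**Theorem 5.3.** *Suppose that $s\ne0$ and that $B_k-B_j\notin\mathbb Z$ for $1\le j<k\le n$. For every polynomial $f$,*
$$\int f\,d\pi=\sum_{S\subset\{1,\dots,n\}}c_S(f)\prod_{k\in S}\rho_k,$$
*where the $\rho_k$ are the Kummer ratios (2.1). The coefficients $c_S(f)$ are rational in $\mathbf b$ and polynomial in $1/s$. They are found by solving finitely many explicit triangular systems. In particular, (1.3) holds.*

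*Proof.* We show that there are polynomials $f',f''$ in $y_2,\dots,y_n$ such that
$$\int f\,d\pi=\int f'\,d\pi+\rho_1\int f''\,d\pi.\tag{5.6}$$
Merging alleles $1$ and $2$, and repeating, then proves the theorem.

In the variables $y$, the operator $\mathcal M_{12}$ raises degrees by one, $\mathcal M_{21}$ lowers them by one, and the diagonal entries preserve them. In every term of $\mathcal M_{22}$, other than the product of the diagonal entries, the first off-diagonal factor is some $-\xi_k$. Hence $\mathcal M_{22}(z)$ is triangular on monomials in lexicographic order. Its diagonal entry at $\prod y_k^{m_k}$ is $\prod_{k\ge2}(z-B_k+m_k)$. By hypothesis, it is invertible at $z=B_1+r$ for every integer $r\ge0$.

We prove (5.6) by induction on the degree of $f$. It suffices to treat $f=y_1^{r+1}h$, where $r\geq0$ and $h(y_2,\dots,y_n)$ is homogeneous. Put $g=\mathcal M_{22}(B_1+r)^{-1}h$. By (5.3), the part of $\check t(z)$ that raises degrees is
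$$s\big[(z-B_1-y_1\partial_{y_1})\mathcal M_{12}+y_1^2\partial_{y_1}\mathcal M_{22}\big].$$

If $r\ge1$, it follows that
$$\big(\check t(B_1+r)-\tau_0(B_1+r)\big)(y_1^rg)=rs\,f+\text{terms of lower degree}.$$
The left side has integral zero, by (5.4). If $r=0$, then
$$\mathcal Sg=s\,f+\text{terms of lower degree},$$
and the integral of the left side is given by (5.5). In both cases the induction proceeds. The operators are affine in $s$ and each step divides by $s$, so the coefficients have the stated form.

For (1.3) we merge alleles until $n=2$, $j=1$ and $k=2$. With $\delta=B_2-B_1$,
$$\mathcal Sy_2=s(1-\delta)y_1y_2+(B-B_2-s)y_1+B_1\big((1-\delta)y_2-1\big).$$
By (5.5) its integral is $-\delta(B_1+s\rho_1)\rho_2$. Rearranging gives (1.3). ∎

**Remark 5.4.** By uniqueness, $\pi$ depends continuously on $(\mathbf b,s)$. The excluded parameter values are therefore obtained as limits. Formula (1.3) determines, in particular, the expected heterozygosity.

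## 6. The Dirichlet Problem

We now take $\mathbf b=0$, the case treated without selection in [7], and impose the Dirichlet condition on the whole boundary. Then $\alpha_i=1$ and $\beta_i=-1$, and Baxter's equation is
$$(z-1)^Nq(z-1)+(z+1)^Nq(z+1)=\big(2z^N+sz^{N-1}-\lambda z^{N-2}+\cdots\big)q(z).\tag{6.1}$$
Here $u=x_1\cdots x_N$, and
$$H=L^{\rm Kim}_{\mathbf 2}-n(n+1)-sR+s\sum_i(N+1-2i)x_i .$$
The operator $u^{-1}Lu$ is given by the same formula with $-s$ in place of $s$. Reversing the order of the alleles has the same effect. So the Dirichlet eigenfunctions of $L$ that correspond to the solutions of (6.1) are
$$x_1\cdots x_N\ \varphi(x_N,\dots,x_1),\qquad\varphi=q(\hat z_1)\cdots q(\hat z_n)1.\tag{6.2}$$

As an illustration, solving (6.1) in powers of $s$ gives, for the principal eigenvalue,
$$q=1+\frac{sz}{2N}+\frac{s^2z^2}{4N(2N+1)}+\cdots,\qquad -\lambda=N(N-1)+\frac{N^2-1}{6N(2N+1)}\,s^2+O(s^4).$$
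This is the long-time rate at which the first of $N$ alleles is lost. For three alleles, the next eigenvalue splits into the pair $-12\pm is/(4\sqrt3)+O(s^2)$. Both results agree with direct perturbation of $H$.

It remains to treat the regular problem, in which $L$ acts on all of $\mathcal C^\infty(\Sigma_n)$. Let $\dot{\mathcal C}^\infty(\Sigma_m)$ be the smooth functions that vanish on the boundary of $\Sigma_m$; for $m=0$ these are the constants. Let $L^{(m)}$ be the operator (1.1) on $\Sigma_m$.

For $\mathcal I=\{i_0<\dots<i_m\}$, let $K_{\mathcal I}$ be the corresponding face. For $g\in\dot{\mathcal C}^\infty(\Sigma_m)$ define
$$E_{\mathcal I}g=\sum_{\varepsilon\in\{0,1\}^{m+1}}(-1)^{|\varepsilon|}e^{-sy_{k_0}}\,g\big(y_{k_1}-y_{k_0},\ \dots,\ y_{k_m}-y_{k_{m-1}},\ 1-y_{k_m}+y_{k_0}\big),$$
where $k_j=i_j-1+\varepsilon_j$.

**Theorem 6.1.** *Let $\mathbf b=0$ and $s\ne0$. Every $f\in\mathcal C^\infty(\Sigma_n)$ has a unique representation*
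$$f=\sum_{\mathcal I}E_{\mathcal I}g_{\mathcal I},\qquad g_{\mathcal I}\in\dot{\mathcal C}^\infty(\Sigma_{|\mathcal I|-1}),$$
*and $LE_{\mathcal I}=E_{\mathcal I}L^{(|\mathcal I|-1)}$. Consequently, a complete system of root functions of the regular operator is obtained from the nullvectors $e^{-sy_{i-1}}-e^{-sy_i}$, $1\le i\le N$, and the images under the $E_{\mathcal I}$ of the functions (6.2), and their associated functions, on the faces of positive dimension.*

*Proof.* The arguments of $g$ in each term of $E_{\mathcal I}g$ are the total frequencies of consecutive blocks, in the ranking that starts at $k_0+1$. If a block is empty, the term is zero. Otherwise (2.2), followed by merging, shows that the term intertwines $L$ with $L^{(m)}$.

If $x_{i_j}=0$, the terms with $\varepsilon_j=0$ and $\varepsilon_j=1$ cancel. So $E_{\mathcal I}g$ vanishes on every face of dimension at most $m$ other than $K_{\mathcal I}$.

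If $\varepsilon$ is not constant, then $(\varepsilon_j,\varepsilon_{j+1})=(1,0)$ for some $j$, counted cyclically. The corresponding block contains no element of $\mathcal I$, so the term vanishes on $K_{\mathcal I}$. The two remaining terms give
$$(E_{\mathcal I}g)|_{K_{\mathcal I}}=\big(1-(-1)^mU\big)g,\qquad (Ug)(\eta_0,\dots,\eta_m)=e^{-s\eta_0}g(\eta_1,\dots,\eta_m,\eta_0).$$
Since $U^{m+1}=e^{-s}$ and $s\ne0$, the operator $1-(-1)^mU$ is invertible, and its inverse is a polynomial in $U$.

Suppose that $f$ vanishes on the $(m-1)$-skeleton. Subtracting
$$\sum_{|\mathcal I|=m+1}E_{\mathcal I}\big(1-(-1)^mU\big)^{-1}\big(f|_{K_{\mathcal I}}\big)$$
gives a function that vanishes on the $m$-skeleton, and no other choice of the $g_{\mathcal I}$ with $|\mathcal I|=m+1$ does so. Induction on $m$ proves existence and uniqueness of the representation.

Finally, $\dot{\mathcal C}^\infty(\Sigma_m)=\eta_0\cdots\eta_m\,\mathcal C^\infty(\Sigma_m)$, so completeness follows from Theorem 4.5. ∎

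Thus, as in the neutral case, the equation $Lv=f$ can be solved one stratum at a time. The extension by monomial factors used in [7] is replaced by the operators $E_{\mathcal I}$, and the Jacobi polynomials by the functions $q(\hat z_1)\cdots q(\hat z_n)1$.

## References

[1] O. Angtuncio Hernández, *Multivariate Bernstein duality for tournament Wright–Fisher diffusions*, arXiv:2611.13731.

[2] A. D. Barbour, S. N. Ethier and R. C. Griffiths, *A transition function expansion for a diffusion model with selection*, Ann. Appl. Probab. 10 (2000).

[3] H. Boos, M. Jimbo, T. Miwa, F. Smirnov and Y. Takeyama, *A recursion formula for the correlation functions of an inhomogeneous XXX model*, St. Petersburg Math. J. 17 (2006).

[4] G. Carinci, C. Giardinà, C. Giberti and F. Redig, *Dualities in population genetics: a fresh look with new dualities*, Stochastic Process. Appl. 125 (2015).

[5] S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, *Separation of variables for the quantum $SL(2,\mathbb R)$ spin chain*, JHEP 07 (2003) 047.

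[6] C. Dunning and J. Links, *Integrability of the Russian doll BCS model*, Nuclear Phys. B 702 (2004).

[7] C. L. Epstein and J. Wilkening, *Eigenfunctions and the Dirichlet problem for the classical Kimura diffusion operator*, SIAM J. Appl. Math. 77 (2017).

[8] S. N. Ethier, *A class of degenerate diffusion processes occurring in population genetics*, Comm. Pure Appl. Math. 29 (1976).

[9] L. D. Faddeev, *How algebraic Bethe ansatz works for integrable model*, arXiv:hep-th/9605187.

[10] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[11] A. González Casanova, C. Smadi and A. Wakolbinger, *Quasi-equilibria and click times for a variant of Muller's ratchet*, Electron. J. Probab. 28 (2023).

[12] R. C. Griffiths, *A transition density expansion for a multi-allele diffusion model*, Adv. in Appl. Probab. 11 (1979).

[13] M. Guica, F. Levkovich-Maslyuk and K. Zarembo, *Integrability in dipole-deformed $\mathcal N=4$ super Yang–Mills*, J. Phys. A 50 (2017).

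[14] P. Iliev, *The generic quantum superintegrable system on the sphere and Racah operators*, Lett. Math. Phys. 107 (2017).

[15] P. H. van der Kamp, T. E. Kouloukas, G. R. W. Quispel, D. T. Tran and P. Vanhaecke, *Integrable and superintegrable systems associated with multi-sums of products*, Proc. R. Soc. A 470 (2014).

[16] M. Kimura, *Stochastic processes and distribution of gene frequencies under natural selection*, Cold Spring Harb. Symp. Quant. Biol. 20 (1955).

[17] J. Sant, P. A. Jenkins and M. Ruggiero, *A tractable transition function for the Wright–Fisher diffusion with selection via gamma duality*, arXiv:2611.08623.

[18] N. Shimakura, *Équations différentielles provenant de la génétique des populations*, Tôhoku Math. J. 29 (1977).

[19] E. K. Sklyanin, *Separation of variables: new trends*, Progr. Theoret. Phys. Suppl. 118 (1995).

[20] M. Steinrücken, Y. X. R. Wang and Y. S. Song, *An explicit transition density expansion for a multi-allelic Wright–Fisher diffusion with general diploid selection*, Theor. Popul. Biol. 83 (2013).

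[21] V. O. Tarasov, *Irreducible monodromy matrices for the R-matrix of the XXZ-model and local lattice quantum Hamiltonians*, Theoret. Math. Phys. 63 (1985).

[22] S. Wright, *Adaptation and selection*, in Genetics, Paleontology, and Evolution, Princeton University Press, 1949.
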